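\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\oA}{\overline{A}}
\newcommand{\uA}{\underline{A}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Parabolic domains with arbitrary thin complement]{Parabolic Boundary Harnack Principles in Domains with Arbitrary Thin Complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions of uniformly parabolic equations with measurable coefficients that vanish on an arbitrary closed subset $E$ of a parabolically Lipschitz graph. With constants independent of $E$, we prove a forward boundary Harnack principle that compares the two sides of the graph separately, a backward boundary Harnack principle, and the H\"older continuity of quotients of even solutions.

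Without symmetry, quotients may be discontinuous. We show that any two of them still satisfy an affine relation, up to an error $Cr^\alpha$ at scale $r$, and that at most two kernel functions at a point are linearly independent. The estimates for quotients allow right-hand sides in $L^q$, with the sharp range of $q$ for the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to establish boundary Harnack principles for parabolic equations posed outside a thin set on which no regularity is imposed. We call a closed set $E\subset\R^n\times\R$ \emph{thin} if it lies in a parabolically Lipschitz graph
$$
\Sigma=\{(x,t):x_n=g(x',t)\}.
$$
The coincidence set in the parabolic Signorini problem is the standard example. With that problem in mind, Petrosyan and Shi \cite{PS} developed the theory for the heat equation when $g=0$ and $E$ is a thin Lipschitz subgraph,
\begin{equation}\label{eq:subgraph}
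E=\{x_{n-1}\le \phi(x_1,\dots,x_{n-2},t),\ x_n=0\},\qquad \phi\text{ parabolically Lipschitz}.
\end{equation}
We remove all assumptions on the shape of $E$, allow curved $\Sigma$ and measurable coefficients, and find what remains true for solutions with no symmetry. We first recall what is known.

\subsection*{Elliptic boundary Harnack principle}
The complement of a closed subset of a hyperplane is called a Denjoy domain. Ancona \cite{An79} and Benedicks \cite{Be} proved that at most two minimal Martin points lie over each of its boundary points. Ancona \cite{An84} extended this to subsets of Lipschitz graphs. Boundary Harnack principles with several reference points in John domains were developed in \cite{AHL,An07}. For even solutions the quotient is H\"older continuous whatever the closed subset of the hyperplane is; see \cite{DS20}, and \cite{RT} for right-hand sides.

\subsection*{Parabolic boundary Harnack principle}
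A parabolic comparison estimate involves one reference point in the future and one in the past. Because of this lag, it cannot be iterated directly to give the continuity of a quotient. The usual remedy is a backward Harnack inequality. For Lipschitz domains this program was carried out in \cite{Ke,FGS,ACS,FSY}.

For the sets \eqref{eq:subgraph}, the paper \cite{PS} proves the forward and backward principles, describes the kernel functions, and shows that quotients of even solutions are H\"older continuous. It was later improved in two directions. De Silva and Savin \cite[Theorem 1.4]{DS22} proved the lagged comparison estimate for any closed subset of a hyperplane and measurable coefficients. They assume that the solutions are even, or that the domain contains a ball centered on the hyperplane, and they do not treat the backward principle or the continuity of quotients. Torres-Latorre \cite{TL} obtained the optimal H\"older regularity of quotients of even solutions of the heat equation with right-hand sides in $L^q$, for sets \eqref{eq:subgraph} with small Lipschitz constant. To our knowledge, the backward principle and the continuity of quotients have not been proved for general $E$, even for the heat equation.

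Let $\oA^\pm_r$ and $\uA^\pm_r$ be the future and past corkscrew points on the two sides of $\Sigma$. For every thin $E$, and for operators in divergence or nondivergence form, we prove the following about solutions vanishing on $E$.

\begin{enumerate}
\item For positive $u$ and $v$, in a box of size $r/2$,
$$
\frac uv\le C\max\Big\{\frac{u(\oA_r^+)}{v(\uA_r^+)},\frac{u(\oA_r^-)}{v(\uA_r^-)}\Big\}
$$
(Theorem~\ref{thm:forward}). This sharpens the bound $\max_\pm u(\oA_r^\pm)/\min_\pm v(\uA^\pm_r)$ of \cite{PS}, since the two sides may have unrelated sizes.
\item The kernel functions at any point of $E$ span a space of dimension at most two (Theorem~\ref{thm:kernel}).
\item The backward inequality $\max_\pm u(\oA_r^\pm)\le C\max_\pm u(\uA_r^\pm)$ holds (Theorem~\ref{thm:backward}). It holds on each side separately for the heat equation with flat $\Sigma$, but not for general $\Sigma$.
\item If $u$ and $v>0$ are even, then $u/v$ is H\"older continuous. With no symmetry, the map $(u_1/v,u_2/v)$ sends each cylinder of size $r$ centered on $\Sigma$ into the $Cr^\alpha$-neighborhood of a line (Theorem~\ref{thm:quotient}).
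\end{enumerate}
The last statement is our main result. In it, the line cannot be replaced by a point. The exponent $\alpha$ is not explicit, so for nearly flat sets \eqref{eq:subgraph} the exponent in \cite{TL} remains better.

The backward inequality can fail on one side at every scale, so our proof of (4) does not use it. We estimate $3\times3$ determinants of solutions instead of oscillations. Among three points, two lie on the same side of $\Sigma$, and this makes the determinants contract. The lag is handled by dividing by $v^{1-\theta}$ rather than $v$, with $\theta$ small, and by observing that contraction at half of the scales is enough.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and lists the interior estimates we use. Section~\ref{sec:decay} contains two decay lemmas, from which the forward principle is derived in Section~\ref{sec:forward}. Section~\ref{sec:det} proves the contraction of determinants, and Section~\ref{sec:kernel} applies it to kernel functions. The backward principle is in Section~\ref{sec:backward}. Quotients and right-hand sides are treated in Section~\ref{sec:quotients}.

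\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $x=(x',x_n)\in\R^{n-1}\times\R$. The operator is
$$
\cL u=\partial_tu-\operatorname{div}(A\nabla u)\qquad\text{or}\qquad \cL u=\partial_tu-\operatorname{tr}(AD^2u),
$$
where $A(x,t)$ is measurable, $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. The equation $\cL u=f$ is understood weakly in the first case, and for $u\in W^{2,1}_{n+1,\mathrm{loc}}$ in the second.

Right-hand sides belong to $L^q$ for a fixed $q\in[n+1,\infty]$. We write $\|f\|$ for the $L^q$ norm over the set under consideration, and put
$$
\beta=2-\frac{n+2}{q}>0.
$$
\emph{When all right-hand sides are zero, $\beta$ may be any positive number.}

\subsection{Domains with thin complement}
Let $g(0,0)=0$ and
$$
|g(x',t)-g(y',s)|\le L(|x'-y'|^2+|t-s|)^{1/2},
$$
and let $E$ be any closed subset of the graph $\Sigma$ of $g$. Constants may depend on $n,\Lambda,L,q$ and on the parameters indicated, but never on $E$.

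Unless stated otherwise, we describe points by the coordinates
$$
X=(x',h,t),\qquad h=x_n-g(x',t),
$$
in which $\Sigma=\{h=0\}$. This change of variables preserves time and measure and is bi-Lipschitz for the parabolic distance. We use it only to label points, and do not transform the equation. Put
\begin{gather*}
\|X\|=\max\{|x'|,|h|,|t|^{1/2}\},\\
\Psi_r(X)=\{Y:\|Y-X\|<r\},\qquad Q_r(X)=\Psi_r(X)\cap\{t\le t_X\}.
\end{gather*}
The center is omitted when it is the origin. A function is \emph{even} if it is even in $h$. The setting is invariant under translations along $\Sigma$ and parabolic dilations, which multiply $\|f\|$ by $r^\beta$.

A \emph{solution in $P$ with right-hand side $f$} is a function $w\in C(P)$ with $\cL w=f$ in the interior of $P\setminus E$. If no right-hand side is mentioned, it is zero. Conditions on $E$ are always stated separately.

\subsection{Interior estimates}
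We use the following classical facts; see \cite{Mo,AS,KS} and \cite[Chapters VI, VII]{Li}. In the original coordinates let $\hat Q_s(X)=B_s(x)\times(t-s^2,t]$, so that $\hat Q_s(X)\subset Q_{(1+2L)s}(X)$. If $W\ge0$ and $\cL W\le|f|$ in $\hat Q_s(X)$, then
\begin{equation}\label{eq:lmp}
W(X)\le C\Big(\frac1{|\hat Q_s|}\int_{\hat Q_s(X)}W^2\Big)^{1/2}+Cs^\beta\|f\|.
\end{equation}
If $z\ge0$ and $\cL z=f$ in $\hat Q_{2\Theta s}(X)$, where $\Theta\ge1$, then
\begin{equation}\label{eq:harnack}
z(y,t-s^2)\le C(\Theta)\big(z(x,t)+s^\beta\|f\|\big)\quad\text{for }|y-x|\le\Theta s.
\end{equation}
There is $\alpha_0>0$ such that, if $\cL z=f$ in $Q_s(X)$ and $Y\in Q_{s/2}(X)$, then
\begin{equation}\label{eq:holder}
|z(X)-z(Y)|\le C\Big(\frac{\|X-Y\|}s\Big)^{\alpha_0}\Big(\sup_{Q_s(X)}|z|+s^\beta\|f\|\Big).
\end{equation}

Suppose that $w$ is continuous, $w\le0$ on a closed set $F$, and $\cL w=f$ off $F$. Let $\chi$ be smooth and convex, with $0\le\chi'\le1$ and $\chi=0$ on $(-\infty,\epsilon]$ for some $\epsilon>0$. Then $\chi(w)$ vanishes near $F$, and $\cL\chi(w)\le|f|$ across $F$. Letting $\chi(s)\to s^+$, we see that $w^+$ obeys \eqref{eq:lmp}, and the maximum principle when $f=0$, as if $F$ were absent.

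\begin{lemma}\label{lem:harnack}
Let $P$ be open and convex in the coordinates $(x',h,t)$, and let $z\ge0$ satisfy $\cL z=f$ in all of $P$. Suppose that $\Psi_{\kappa r}(X)\cup\Psi_{\kappa r}(Y)\subset P$, $\|X-Y\|\le r$ and $t_X-t_Y\ge\kappa r^2$, where $\kappa>0$. Then
$$
z(Y)\le C(\kappa)\big(z(X)+r^\beta\|f\|\big).
$$
\end{lemma}

\begin{proof}
Divide the segment from $Y$ to $X$ into $J\ge1/\kappa$ equal parts, of duration $s^2$. On each part $x'$ and $h$ change by at most $r/J\le s$, so $x$ changes by at most $(2+2L)s$. By convexity, the box of size $\kappa r$ about each point of the segment lies in $P$. Since $s\le r/\sqrt J$, we can apply \eqref{eq:harnack} to each part once $J=J(\kappa)$ is large.
\end{proof}

\subsection{Corkscrew points}
For $Z\in\Sigma$ put
$$
\oA_r^\pm(Z)=Z+(0,\pm r/2,\,3r^2/4),\qquad \uA_r^\pm(Z)=Z+(0,\pm r/2,\,-3r^2/4).
$$

\begin{lemma}\label{lem:poly}
There is $N=N(n,\Lambda,L)\ge1$ such that, if $u\ge0$ and $\cL u=0$ in $\Psi_r(Z)\setminus\Sigma$, then in $\Psi_{3r/4}(Z)\cap\{\pm h>0\}$
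$$
C^{-1}(|h|/r)^N\,u(\uA_r^\pm(Z))\le u\le C\,(r/|h|)^N\,u(\oA_r^\pm(Z)).
$$
\end{lemma}

\begin{proof}
Let $r=1$, $Z=0$ and $h>0$. Apply Lemma~\ref{lem:harnack} along the two chains $(x',2^jh,t\pm(4^j-1)h^2)$, $j=0,1,\dots$, until $2^jh\ge1/32$. This takes at most $\log_2(1/h)$ steps and changes the time by less than $1/256$. One more step reaches the corkscrew points.
\end{proof}

\section{Decay in Thin Layers}\label{sec:decay}

The first lemma replaces the barriers of \cite{PS}. It uses the thinness of a layer around $\Sigma$, and nothing about the size of $E$. The mechanism is that of the box argument of Bass and Burdzy \cite{BB}, in the analytic form used in \cite{DS20,DS22}. We allow a time slab in the layer as well.

\begin{lemma}\label{lem:decay}
Let $w$ be a solution in $Q_s(X)$ with right-hand side $f$, and let $w\le0$ on $E$. Let $0\le b\le a$, $\delta>0$ and $t_*\in\R$. Suppose that $w\le a$ in $Q_s(X)$, and that $w\le b$ at the points of $Q_s(X)$ outside the layer
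$$
\{|h|<\delta\}\cup\{|t-t_*|<\delta^2\}.
$$
Then, for a constant $C_0$,
$$
w(X)\le b+2^{1-s/(C_0\delta)}(a-b)+C\delta^\beta\|f\|.
$$
\end{lemma}

\begin{proof}
The function $W=(w-b)^+$ vanishes outside the layer. For $C_1\ge1$, the layer occupies at most a fraction $C/C_1$ of any cylinder $\hat Q_{C_1\delta}(Y)$. Fix $C_1$ large and put $C_0=(1+2L)C_1$. Then \eqref{eq:lmp} gives
$$
W(Y)\le\frac12\sup_{Q_{C_0\delta}(Y)}W+C\delta^\beta\|f\|\quad\text{whenever }Q_{C_0\delta}(Y)\subset Q_s(X).
$$
Apply this $\lfloor s/(C_0\delta)\rfloor$ times, starting at $X$.
\end{proof}

The second lemma is a version of Domar's theorem \cite{Do}, which plays the same role in \cite{AHL}.

\begin{lemma}\label{lem:domar}
Let $P_r$ denote either $Q_r(X)$ or $\Psi_r(X)$, and let $0<\omega<1$. Suppose that $w$ is a solution in $P_r$, $w\le0$ on $E$, and $w\le a(r/|h|)^N$ in $P_r\setminus\Sigma$, where $a\ge0$. Then $w\le C(\omega)a$ in $P_{\omega r}$.
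\end{lemma}

\begin{proof}
Put $s_j=2^{-j-2}(1-\omega)r$, $r_0=\omega r$ and $r_{j+1}=r_j+s_j$. The numbers $M_j=\sup_{P_{r_j}}w^+$ are bounded, since $r_j\le(1+\omega)r/2$. Apply Lemma~\ref{lem:decay} at the points of $P_{r_j}$ with $s=s_j$ and $\delta=s_j/(C_0(N+2))$. This gives
$$
M_j\le C2^{jN}a+2^{-N-1}M_{j+1}.
$$
Iterating, we get $M_0\le Ca$.
\end{proof}

\section{Forward Boundary Harnack Inequalities}\label{sec:forward}

\begin{theorem}[Forward boundary Harnack principle]\label{thm:forward}
Let $Z\in\Sigma$, and let $u,v$ be nonnegative solutions in $\Psi_r(Z)$ with $u=0$ on $E$. Then
$$
u\le C\max_\pm u(\oA_r^\pm(Z))\quad\text{in }\Psi_{r/2}(Z).
$$
If moreover $u(\oA^+_r(Z))\le v(\uA_r^+(Z))$ and $u(\oA^-_r(Z))\le v(\uA_r^-(Z))$, then
$$
u\le Cv\quad\text{in }\Psi_{r/2}(Z).
$$
Here $C=C(n,\Lambda,L)$.
\end{theorem}

We will deal with the larger side first and the smaller side afterwards. Both steps use the following lemma. It is stated with right-hand sides for use in Section~\ref{sec:quotients}.

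\begin{lemma}\label{lem:absorb}
Let $Z\in\Sigma$, let $P_r$ denote either $Q_r(Z)$ or $\Psi_r(Z)$, and let $0<\gamma<\beta$ and $0<\omega<1$. Let $w$ and $v\ge0$ be solutions in $P_r$ with right-hand sides $f$ and $f_0$, and let $w\le0$ on $E$. Suppose that, for some $S\subset P_r$, $a>0$, $a'\ge0$ and $F\ge0$,
\begin{gather*}
w\le a\ \text{ in }P_r,\qquad r^\beta(\|f\|+\|f_0\|)\le Fa,\\
v\ge a(|h|/r)^\gamma\ \text{ on }S,\qquad w\le a'(r/|h|)^\gamma\ \text{ on }P_r\setminus(S\cup\Sigma).
\end{gather*}
Then, with $C=C(\gamma,\beta,\omega,F)$,
$$
w\le Cv+a'(2r/|h|)^\gamma\quad\text{in }P_{\omega r}\setminus\Sigma.
$$
In particular, if $S=P_r$, then $w\le Cv$ in $P_{\omega r}$.
\end{lemma}

\begin{proof}
We may assume $r=a=1$. Let $\delta_j=2^{-j}$ and $s_j=c2^{-j/2}$, with $\sum_{j\ge0}s_j=1-\omega$. Put $r_0=1$ and $r_{j+1}=r_j-s_j$. We construct numbers $M_j\ge0$ such that
\begin{equation}\label{eq:induction}
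w\le M_jv+a'\delta_j^{-\gamma}\quad\text{in }P_{r_j}\cap\{|h|\ge\delta_j\}.
\end{equation}
For $j=0$ the set is empty, and we take $M_0=0$. Assume \eqref{eq:induction} for some $j$. Lemma~\ref{lem:decay}, applied to $w-M_jv\le1$, gives in $P_{r_{j+1}}$
$$
w-M_jv\le a'\delta_j^{-\gamma}+e_j,\qquad e_j=2^{1-s_j/(C_0\delta_j)}+CF(1+M_j)\delta_j^\beta .
$$
On $S\cap\{|h|\ge\delta_{j+1}\}$ we have $e_j\le e_j\delta_{j+1}^{-\gamma}v$. So \eqref{eq:induction} holds for $j+1$ on $S$, with $M_{j+1}=M_j+e_j\delta_{j+1}^{-\gamma}$. Off $S$ it holds by hypothesis.

Since $s_j/\delta_j=c2^{j/2}$ and $\beta>\gamma$, we have $1+M_{j+1}\le(1+M_j)(1+\epsilon_j)$ with $\sum\epsilon_j\le C$. Hence $M_j\le C$. At a point with $h\ne0$, use \eqref{eq:induction} with $\delta_j\le|h|<2\delta_j$. The last assertion follows by taking $a'=0$ and using continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
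Let $r=1$, $Z=0$ and $a^\pm=u(\oA_1^\pm)$. Assume for definiteness that $a^+\ge a^-$. By Lemma~\ref{lem:poly},
$$
u\le Ca^\pm|h|^{-N}\quad\text{in }\Psi_{3/4}\cap\{\pm h>0\}.
$$
Lemma~\ref{lem:domar} gives $u\le Ca^+$ in $\Psi_{0.7}$, which is the first assertion.

For the second we may assume $a^+>0$. By hypothesis and Lemma~\ref{lem:poly},
$$
v\ge ca^\pm|h|^N\quad\text{in }\Psi_{3/4}\cap\{\pm h>0\}.
$$
Apply Lemma~\ref{lem:absorb} to $u$ and a constant multiple of $v$, with $\gamma=N$, $S=\{h>0\}$, $a=Ca^+$ and $a'=Ca^-$. We obtain $C_1$ such that
$$
w:=u-C_1v\le Ca^-|h|^{-N}\quad\text{in }\Psi_{0.65}\setminus\Sigma.
$$
By Lemma~\ref{lem:domar}, $w\le Ca^-$ in $\Psi_{0.6}$. If $a^-=0$ we are done. Otherwise, note that $v\ge ca^-|h|^N$ on both sides of $\Sigma$. A second use of Lemma~\ref{lem:absorb}, with $S=\Psi_{0.6}$ and $a=Ca^-$, gives $w\le Cv$ in $\Psi_{1/2}$.
\end{proof}

\section{Contraction of Determinants}\label{sec:det}

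This section contains no differential equations. Its result will be applied both to shrinking cylinders and to the exteriors of growing boxes.

Let $\ell\in\{1,2\}$ and $J\ge1$. We are given sets $U_0\supset\dots\supset U_J$ and a map
$$
\bu=(u_0,\dots,u_\ell):U_0\to\R^{\ell+1},\qquad |u_i|\le u_0\le1.
$$
For $1\le i\le\ell$ we are also given points $Y_k^i\in U_k$ ($0\le k\le J$) and nonempty sets $G_k^i\subset U_k$ ($0\le k<J$). Put $G_k=\bigcup_iG_k^i$. We assume that, for some $\sigma>0$, $H\ge1$ and $\eta\ge0$, the following hold for all $k<J$ and all $\xi\in\R^{\ell+1}$.
\begin{itemize}
\item[(A)] If $0\le b\le a$, $\xi\cdot\bu\le a$ on $U_k$, and $\xi\cdot\bu\le b$ on $G_k$, then
$$
\xi\cdot\bu\le b+\sigma(a-b)+\eta|\xi|\quad\text{on }U_{k+1}.
$$
\item[(B)] If $b\in\R$ and $z=\xi\cdot\bu+b\ge0$ on $U_k$, then for all $i$ and $X\in G_k^i$
$$
z(Y_k^i)\le H\big(z(X)+\eta|\xi|\big),\qquad z(X)\le H\big(z(Y_{k+1}^i)+\eta|\xi|\big).
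$$
\end{itemize}

\begin{proposition}\label{prop:det}
Let $0<\sigma\le e^{-6}$ and $\nu>0$. There are $\theta\in(0,\nu/6]$ and $C$, depending only on $\sigma,H,\nu$, with the following property. If
$$
\sigma^{J/24}\le\epsilon\le1\quad\text{and}\quad\eta\le\epsilon^{1+\nu},
$$
then there is a unit vector $\xi$ such that
$$
|\xi\cdot\bu|\le C\epsilon^\theta(u_0+\epsilon)\quad\text{on }U_J.
$$
\end{proposition}

Step 3 below is a form of Doeblin's minorization argument for Markov chains. We apply it to an exterior power, as one does to estimate sums of Lyapunov exponents.

\begin{proof}
Put $K=(8H^2/\sigma)^4$ and $\mu=1/(HK)$. Fix $0<\theta\le\min\{1/2,\nu/6\}$ so small that $\sigma^\theta\ge1-\mu^2$. Let
$$
V=u_0+\epsilon\in[\epsilon,2],\qquad \Phi=\bu/V^{1-\theta},\qquad \eta'=5\eta/\epsilon .
$$
Then $|\Phi|\le\sqrt3\,V^\theta\le3$. Let $\cK_k$ be the closed convex hull of $\pm\Phi(U_k)$. Its support function is
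$$
\|\xi\|_k=\sup_{U_k}|\xi\cdot\Phi|\le3|\xi|.
$$
Define
$$
D_k=\max\{|\det(p_0,\dots,p_\ell)|:p_0,\dots,p_\ell\in\cK_k\},
$$
so that $D_{k+1}\le D_k\le27$. We write $B$ for the closed unit ball of $\R^{\ell+1}$.

\step{Step 1: many indices are good.} Call $k$ \emph{good} if $V\le KV(Y_k^i)$ on $G_k^i$ for every $i$. Since $\eta\le V$, property (B) gives
$$
V(Y_k^i)\le2HV(X)\le4H^2V(Y_{k+1}^i)\quad\text{for }X\in G_k^i.
$$
Thus all terms of
$$
\zeta_k=\sum_{i=1}^\ell\log\frac{4H^2V(Y^i_{k+1})}{V(Y_k^i)}
$$
are nonnegative, and $V\le e^{\zeta_k}V(Y_k^i)$ on $G_k^i$. The sum over $k$ telescopes:
$$
\sum_{k<J}\zeta_k\le2J\log(4H^2)+2\log(2/\epsilon)\le2J\log(8H^2/\sigma)=\frac J2\log K.
$$
Hence at least $J/2$ indices are good.

\step{Step 2: reduction to $G_k$.} Let $\mathcal C_k\subset\cK_k$ be the closed convex hull of $\sigma^\theta\cK_k$ and $\pm\Phi(G_k)$. We claim that
\begin{equation}\label{eq:hull}
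\cK_{k+1}\subset(1+\theta)\,\mathcal C_k+\eta'B.
\end{equation}
Fix $\xi$ and $X\in U_{k+1}$, and put $V_0=V(X)$. The support function of $\mathcal C_k$ at $\xi$ is
$$
T=\max\Big\{\sigma^\theta\|\xi\|_k,\ \sup_{G_k}|\xi\cdot\Phi|\Big\}\le3|\xi|.
$$
It suffices to show that $\xi\cdot\Phi(X)\le(1+\theta)T+\eta'|\xi|$. By Young's inequality, for $c\ge0$,
\begin{equation}\label{eq:young}
cV^{1-\theta}\le(1-\theta)V_0^{-\theta}V+\theta c^{1/\theta}V_0^{1-\theta}.
\end{equation}
Put $s=(1-\theta)TV_0^{-\theta}$ and $b_0=\theta TV_0^{1-\theta}$. Using \eqref{eq:young} with $c=1$ and with $c=\sigma^{-\theta}$, we get
$$
\xi\cdot\bu-sV\le b_0\ \text{ on }G_k,\qquad \xi\cdot\bu-sV\le b_0/\sigma\ \text{ on }U_k.
$$
Apply (A) to $\xi\cdot\bu-su_0$, with $b=b_0+s\epsilon$ and $a=b_0/\sigma+s\epsilon$. It gives
$$
\xi\cdot\bu(X)\le sV_0+2b_0+\eta(|\xi|+s)=(1+\theta)TV_0^{1-\theta}+\eta(|\xi|+s).
$$
Divide by $V_0^{1-\theta}$. Since $V_0^{\theta-1}\le2/\epsilon$ and $sV_0^{\theta-1}\le3|\xi|/\epsilon$, the claim follows.

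\step{Step 3: a common component.} Let $k$ be good, $X\in G_k^i$ and $Y=Y_k^i$. We claim that
\begin{equation}\label{eq:doeblin}
\Phi(X)\in(1-\mu)\cK_k+\mu\Phi(Y)+\eta'B.
\end{equation}
Fix $\xi$, and put $a=\|\xi\|_k$ and $V_0=V(X)$. By \eqref{eq:young} with $c=1$,
$$
z:=a\big[(1-\theta)V_0^{-\theta}V+\theta V_0^{1-\theta}\big]-\xi\cdot\bu\ \ge\ V^{1-\theta}(a-\xi\cdot\Phi)\ \ge0\quad\text{on }U_k,
$$
and the first inequality is an equality at $X$. By (B),
$$
V(Y)^{1-\theta}\big(a-\xi\cdot\Phi(Y)\big)\le H\Big[V_0^{1-\theta}\big(a-\xi\cdot\Phi(X)\big)+\eta\big(|\xi|+aV_0^{-\theta}\big)\Big].
$$
Divide by $HV_0^{1-\theta}$ and use $V(Y)\ge V_0/K$. We obtain
$$
\xi\cdot\Phi(X)\le(1-\mu)a+\mu\,\xi\cdot\Phi(Y)+\eta'|\xi|.
$$
As $\xi$ is arbitrary, this is \eqref{eq:doeblin}.

\step{Step 4: contraction at a good index.} Let $k$ be good. Consider $\ell+1$ vectors, each in $\sigma^\theta\cK_k$ or in $\pm\Phi(G_k)$. If one of them is in $\sigma^\theta\cK_k$, their determinant is at most $\sigma^\theta D_k$ in absolute value. Otherwise two of them come from the same set $G_k^i$, because there are only $\ell$ such sets. By \eqref{eq:doeblin}, up to signs and errors of size $\eta'$, these two are
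$$
(1-\mu)p+\mu y\quad\text{and}\quad(1-\mu)p'+\mu y,\qquad p,p',y\in\cK_k.
$$
When we expand the determinant, the term containing $y$ twice vanishes. So its absolute value is at most $(1-\mu^2)D_k+C\eta'\le\sigma^\theta D_k+C\eta'$.

By multilinearity, the bound $\sigma^\theta D_k+C\eta'$ holds for any $\ell+1$ vectors of $\mathcal C_k$. Now \eqref{eq:hull} and $\sigma\le e^{-6}$ give
$$
D_{k+1}\le(1+\theta)^3\sigma^\theta D_k+C\eta'\le\sigma^{\theta/2}D_k+C\eta'.
$$

\step{Step 5: conclusion.} By Steps 1 and 4, and since $D_{k+1}\le D_k$ for all $k$,
$$
D_J\le27\sigma^{\theta J/4}+C\eta'\le C\epsilon^{6\theta}.
$$
If $\|\xi\|_J\ge\rho$ for all unit $\xi$, then $\cK_J\supset\rho B$ and $D_J\ge\rho^{\ell+1}$. Hence some unit $\xi$ has $\|\xi\|_J\le C\epsilon^{2\theta}$. On $U_J$ this gives $|\xi\cdot\bu|\le C\epsilon^{2\theta}V^{1-\theta}\le C\epsilon^\theta V$.
\end{proof}

\section{Kernel Functions}\label{sec:kernel}

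Let $\Omega=\mathcal O\times(T_1,T_2)$ be a bounded open cylinder in the original coordinates, with parabolic boundary $\partial_p\Omega$, and let $Z\in E\cap\Omega$. A \emph{kernel function at $Z$} is a nonnegative continuous function $K$ on $(\Omega\cup\partial_p\Omega)\setminus\{Z\}$ that satisfies $\cL K=0$ in $\Omega\setminus E$ and vanishes on $(E\cup\partial_p\Omega)\setminus\{Z\}$.

\begin{theorem}\label{thm:kernel}
Any three kernel functions at $Z$ are linearly dependent.
\end{theorem}

The bound is attained: for the sets \eqref{eq:subgraph}, there are two independent kernel functions at the relative interior points of $E$, by \cite[Section 5]{PS}.

\begin{proof}
Let $Z=0$, let $K_0,K_1,K_2$ be kernel functions, and put $v=K_0+K_1+K_2$. Fix $R$ with $\Psi_{4R}\subset\Omega$. By the maximum principle, $v=0$ for $t\le0$. For the same reason, any linear combination $w$ of the $K_i$ satisfies
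\begin{equation}\label{eq:exterior}
\sup_{\Omega\setminus\Psi_r}w^+=\sup_{\|X\|=r}w^+\quad\text{for }0<r\le R.
\end{equation}
Lemma~\ref{lem:poly} gives $v\le C_v|h|^{-N}$ in $\Psi_{3R}\setminus\Sigma$. Here and below $C_v$ depends on $v$ and $R$. For $\|X\|=r\le R$, Lemma~\ref{lem:domar} in $Q_{r/2}(X)$ then gives $v(X)\le C_vr^{-N}$. By \eqref{eq:exterior}, this bound holds in $\Omega\setminus\Psi_r$.

Fix $0<\lambda\le1/8$ so small that
$$
\sigma:=2^{1-1/(8C_0\lambda)}\le\min\{e^{-6},\lambda^{24N}\}.
$$
Given $J$, let $r_k=\lambda^{J-k}R$ and $\epsilon=\lambda^{JN}\ge\sigma^{J/24}$, and set
\begin{gather*}
U_k=\Omega\setminus\Psi_{r_k},\qquad Y_k^\pm=(0,\pm3r_k,9r_k^2),\\
G_k^\pm=\Psi_{2r_{k+1}}\cap\{\pm h\ge4r_k,\ t\ge16r_k^2\}.
\end{gather*}
Put $\bu=\epsilon C_v^{-1}(v,K_1,K_2)$, with $C_v$ such that $u_0\le1$ on $U_0$. We check (A) and (B) with $\ell=2$ and $\eta=0$.

If $\|X\|=r_{k+1}$, then $Q_{r_{k+1}/2}(X)\subset U_k\cap\Psi_{2r_{k+1}}$. Take $\delta=4r_k$ and $t_*=0$ in Lemma~\ref{lem:decay}. A point of this cylinder outside the layer either lies in $G_k$, or has $t<0$, in which case $\bu=0$ there. So the lemma gives the conclusion of (A) at $X$, and \eqref{eq:exterior} extends it to $U_{k+1}$.

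The set $G_k^\pm$ is later than $Y_k^\pm$ and earlier than $Y^\pm_{k+1}$. Thus (B) follows from Lemma~\ref{lem:harnack} in the convex set $\Psi_{4r_{k+1}}\cap\{\pm h>0,\ t>r_k^2\}\subset U_k$, with $H=H(\lambda)$.

Proposition~\ref{prop:det}, with $\nu=1$, gives unit vectors $\xi_J$ such that
$$
|\xi_J\cdot(v,K_1,K_2)|\le C\lambda^{JN\theta}(v+C_v)\quad\text{in }\Omega\setminus\Psi_R.
$$
Letting $J\to\infty$ along a subsequence, we find a unit vector $\xi$ with $\xi\cdot(v,K_1,K_2)=0$ in $\Omega\setminus\Psi_R$. Finally let $R\to0$ and use the compactness of the sphere again.
\end{proof}

\section{Backward Boundary Harnack Principle}\label{sec:backward}

\begin{theorem}[Backward boundary Harnack principle]\label{thm:backward}
Let $u$ be a nonnegative bounded solution in $\Psi_1$ that vanishes on $E$. Put $M=\sup_{\Psi_1}u$ and assume that $m=\max_\pm u(\uA_1^\pm)>0$. Then for $Z\in\Sigma\cap\Psi_{1/4}$ and $0<r\le1/4$,
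\begin{equation}\label{eq:backward}
\sup_{\Psi_r(Z)}u\le C\,\frac Mm\,\max_\pm u(\uA_r^\pm(Z)).
\end{equation}
If in addition $g=0$, $\cL$ commutes with the reflection in $\Sigma$, and $m'=\min_\pm u(\uA_1^\pm)>0$, then
\begin{equation}\label{eq:backward2}
\sup_{\Psi_r(Z)}u\le C\Big(\frac M{m'}\Big)^2\min_\pm u(\uA_r^\pm(Z)).
\end{equation}
Here $C=C(n,\Lambda,L)$.
\end{theorem}

\begin{proof}
We pass to a scale at which $u$ is doubling, following an idea of Fabes, Safonov and Yuan \cite{FSY}. Write
$$
S(s)=\sup_{\Psi_s(Z)}u,\qquad a(s)=\max_\pm u(\uA^\pm_s(Z)).
$$
Fix $K\ge4$ with $2^{1-K/(4C_0)}K^N\le1/2$. Let $R$ be the first of the numbers $r,Kr,K^2r,\dots$ for which $KR>1/4$ or $S(KR)\le K^NS(R)$. By this choice and by Lemma~\ref{lem:poly} in $\Psi_R(Z)$,
$$
S(r)\le(r/R)^NS(R),\qquad (r/R)^Na(R)\le Ca(r).
$$
So it suffices to prove $S(R)\le C(M/m)a(R)$.

If $KR>1/4$, Lemma~\ref{lem:poly} in $\Psi_1$ gives $m\le Ca(R)$, and we use $S(R)\le M$.

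Otherwise $KR\le1/4$ and $S(KR)\le K^NS(R)$. By Lemma~\ref{lem:harnack} on each side of $\Sigma$,
$$
u\le Ca(R)\quad\text{in }\Psi_{KR/2}(Z)\cap\{|h|\ge R,\ t\le t_Z-R^2\}.
$$
For $X\in\Psi_R(Z)$, apply Lemma~\ref{lem:decay} in $Q_{KR/4}(X)\subset\Psi_{KR/2}(Z)$, with $\delta=R$ and $t_*=t_Z$. It gives
$$
S(R)\le Ca(R)+2^{1-K/(4C_0)}S(KR)\le Ca(R)+\tfrac12S(R).
$$
This proves \eqref{eq:backward}.

Under the additional assumptions, the reflection $\hat u$ of $u$ is also a solution vanishing on $E$. Theorem~\ref{thm:forward} gives $\hat u\le C(M/m')u$ in $\Psi_{1/2}$. Combining this with \eqref{eq:backward} proves \eqref{eq:backward2}.
\end{proof}

\begin{remark}\label{rem:oneside}
For curved $\Sigma$, \eqref{eq:backward2} is false even for the heat equation. Let $g=\sqrt{2\max\{-t,0\}}$ and $E=\Sigma\cap\{t\le0\}$. Define $u=u(x_n,t)$ as follows. For $t\le0$ and $x_n\ge g$, put $u=x_n^2+2t$. For $-2<t\le0$ and $x_n<g$, let $u$ be the bounded caloric function that vanishes on $\Sigma$ and equals $\min\{x_n^-,1\}$ at $t=-2$. For $t>0$, solve the Cauchy problem with data $u(\cdot,0)$.

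Comparison with the corresponding solution in $\{x_n<0\}$ gives $u(x_n,0)\ge c|x_n|$ for $-1\le x_n\le0$. Hence $u(\oA_r^+)\ge cr$, whereas $u(\uA_r^+)\le Cr^2$.
\end{remark}

\section{Quotients of Solutions}\label{sec:quotients}

We say that $E$ has \emph{$\kappa$-holes at $Z\in\Sigma$} if, for every $0<s\le1/4$, there is $Z_s\in\Sigma$ with $\Psi_{\kappa s}(Z_s)\subset Q_s(Z)\setminus E$. For example, the sets \eqref{eq:subgraph} have $\kappa$-holes at every point of their edge, with $\kappa$ depending on the Lipschitz constant of $\phi$.

\begin{theorem}\label{thm:quotient}
Let $0<\gamma<\beta$ and $c_0>0$. Let $v,u_1,u_2$ be solutions in $Q_1$ that vanish on $E$, with right-hand sides of norm at most $1$. Assume that
\begin{equation}\label{eq:nondeg}
c_0|h|^\gamma\le v\le1,\qquad|u_1|,|u_2|\le1\quad\text{in }Q_1.
\end{equation}
Then $|u_i|\le Cv$ in $Q_{3/4}$, and the following hold for $Z\in\Sigma\cap Q_{1/2}$ and $0<r\le1/4$.
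\begin{enumerate}
\item[(i)] There are a unit vector $(e_1,e_2)$ and a number $c$ such that
$$
|e_1u_1+e_2u_2-cv|\le Cr^\alpha v\quad\text{in }Q_r(Z).
$$
\item[(ii)] If $u_1$ and $v$ are even, there is a number $c$ such that
\begin{equation}\label{eq:osc}
|u_1-cv|\le Cr^\alpha v\quad\text{in }Q_r(Z).
\end{equation}
Moreover, $u_1/v$ extends from $Q_{1/2}\setminus\Sigma$ to a function in $C^\alpha(Q_{1/2})$, with norm at most $C$.
\item[(iii)] If $E$ has $\kappa$-holes at $Z$, then \eqref{eq:osc} holds with no symmetry assumption.
\end{enumerate}
The exponent $\alpha>0$ depends only on $n,\Lambda,L,q,\gamma,\beta$, and on $\kappa$ in \textup{(iii)}. The constant $C$ depends also on $c_0$.
\end{theorem}

H\"older spaces are taken with respect to the parabolic distance.

\begin{remark}\label{rem:hom}
For homogeneous equations, no nondegeneracy has to be assumed. If $0\le v\le1$ is a solution in $\Psi_1$ and $v(\uA_1^\pm)\ge m>0$, then $v\ge cm|h|^N$ in $\Psi_{3/4}$ by Lemma~\ref{lem:poly}. After rescaling, the theorem applies with $\gamma=N$ and $\beta=N+1$. In (i) and (ii) the exponent then depends only on $n,\Lambda,L$, and not on $m$.

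For bounded right-hand sides we have $\beta=2$. In that case \eqref{eq:nondeg} follows from the condition $v\ge c_0\operatorname{dist}(\cdot,E)^\gamma$, $\gamma<2$, which is imposed on both functions in \cite[Section 7]{PS}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Lemma~\ref{lem:absorb}, applied to $\pm u_i$ and $v/c_0$ with $S=Q_1$, gives $|u_i|\le Cv$ in $Q_{3/4}$. Dividing the $u_i$ by this constant, we may assume $|u_i|\le v$ in $Q_{3/4}\supset Q_{1/4}(Z)$. Translate $Z$ to the origin. It suffices to consider small $r$. Take $\ell=2$ and $\bu=(v,u_1,u_2)$ in case (i), and $\ell=1$ and $\bu=(v,u_1)$ in the other cases. Put $\kappa=1$ in cases (i) and (ii).

\step{Step 1: the scales.} Set
$$
\rho=2r,\qquad\epsilon=\rho^\gamma,\qquad\tau=\frac{\gamma+\beta}{2\beta}<1,\qquad R=\rho^\tau,\qquad\nu=\frac{\beta-\gamma}{4\gamma}.
$$
Fix $0<\lambda\le\kappa/16$, independent of $r$, so small that
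$$
\sigma:=2^{1-\kappa/(16C_0\lambda)}\le\min\{e^{-6},\lambda^{48\gamma/(1-\tau)}\}.
$$
Let $r_k=\lambda^kR$, and let $J$ be the largest integer with $r_J\ge\rho$. For small $r$ we have $R\le1/4$ and $J\ge1$. Hence $\lambda^{2J}\le\lambda^{J+1}<\rho^{1-\tau}$, and so $\sigma^{J/24}\le\epsilon$. Below we take $\eta=CR^\beta=C\epsilon^{1+2\nu}$, which is at most $\epsilon^{1+\nu}$ for small $r$.

\step{Step 2: properties \textup{(A)} and \textup{(B)}.} Let $U_k=Q_{r_k}$ and
$$
F_k^\pm=Q_{\kappa r_k/4}\cap\{\pm h\ge2r_{k+1},\ t\le-4r_{k+1}^2\}.
$$
For $X\in U_{k+1}$, apply Lemma~\ref{lem:decay} in $Q_{\kappa r_k/8}(X)\subset Q_{\kappa r_k/4}$, with $\delta=2r_{k+1}$ and $t_*=0$. This gives (A) with $F_k^+\cup F_k^-$ in the role of $G_k$. By Lemma~\ref{lem:harnack}, the Harnack inequality leads from $\uA^\pm_{r_k}$ to every point of $F_k^\pm$, and from there to $\uA^\pm_{r_{k+1}}$. The chains stay in $U_k\cap\{\pm h>0\}$, and the constants depend on $\lambda$ and $\kappa$ but not on $k$.

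In case (i), take $G_k^\pm=F_k^\pm$ and $Y_k^\pm=\uA_{r_k}^\pm$. Then (A) and (B) hold.

In case (ii), take $G_k^1=F_k^+$ and $Y_k^1=\uA^+_{r_k}$. By evenness, a bound for $\xi\cdot\bu$ on $F_k^+$ holds also on $F_k^-$. So (A) and (B) hold again.

In case (iii), take $G_k^1=F_k^+\cup F_k^-$ and $Y_k^1=Z_{r_k}$. Only (B) needs checking. For $X\in F_k^\pm$ apply Lemma~\ref{lem:harnack} along
$$
Z_{r_k}\ \to\ \oA^\pm_{\kappa r_k}(Z_{r_k})\ \to\ X\ \to\ \uA^\pm_{\kappa r_{k+1}}(Z_{r_{k+1}})\ \to\ Z_{r_{k+1}}.
$$
The first and last steps take place in the holes, and the other two in $U_k\cap\{\pm h>0\}$. The times are correctly ordered. Indeed, the second point has $t\le-\kappa^2r_k^2/4$, the point $X$ has $-\kappa^2r_k^2/16<t\le-4r_{k+1}^2$, and the fourth point has $t>-r_{k+1}^2$.

\step{Step 3: the linear relation.} Proposition~\ref{prop:det} gives a unit vector $\xi$ and a constant $C_1\ge1$ with
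$$
|\xi\cdot\bu|\le C_1\epsilon^\theta(v+\epsilon)\quad\text{in }Q_\rho .
$$
Thus $w=\pm(C_1\epsilon^\theta)^{-1}\xi\cdot\bu-v$ satisfies $w\le\rho^\gamma$ in $Q_\rho$, while $v/c_0\ge\rho^\gamma(|h|/\rho)^\gamma$. The right-hand sides of $w$ and $v/c_0$ have norms at most $C\epsilon^{-\theta}$. Also $\rho^\beta\epsilon^{-\theta}\le\rho^\gamma$, because $\gamma\theta\le\gamma\nu\le\beta-\gamma$. Lemma~\ref{lem:absorb}, with $a=\rho^\gamma$ and $S=Q_\rho$, yields $w\le Cv$ in $Q_{\rho/2}$. That is,
$$
|\xi\cdot\bu|\le Cr^{\alpha}v\quad\text{in }Q_r,\qquad\alpha=\gamma\theta .
$$
Write $\xi=(\xi_0,\xi')$. Since $|u_i|\le v$, we have $|\xi_0|\le\sqrt2|\xi'|+Cr^\alpha$. So $|\xi'|\ge1/4$ for small $r$. Dividing by $|\xi'|$ proves (i), (iii) and \eqref{eq:osc}.

\step{Step 4: the H\"older norm in case \textup{(ii)}.} We return to the original origin. Let $X,Y\in Q_{1/2}\setminus\Sigma$ with $t_Y\le t_X$, and let $s=\|X-Y\|$ be small. Fix $\vartheta\in(0,1)$ with $(1-\vartheta)\alpha_0>\vartheta\gamma$.

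If $|h_X|\le s^\vartheta$, then $X,Y\in Q_{3s^\vartheta}(Z)$ for $Z=(x_X',0,t_X)$. By \eqref{eq:osc}, the values of $u_1/v$ at $X$ and $Y$ differ by at most $Cs^{\vartheta\alpha}$.

If $|h_X|>s^\vartheta$, then $v(X)\ge c_0s^{\vartheta\gamma}$. Apply \eqref{eq:holder} to $u_1$ and $v$ in $Q_{s^\vartheta/2}(X)$, and use $|u_1/v|\le1$. The two values then differ by at most $Cs^{(1-\vartheta)\alpha_0-\vartheta\gamma}$. After decreasing $\alpha$, this completes the proof.
\end{proof}

\subsection{The heat equation}
In the setting of \cite{PS}, but with $E$ arbitrary, nondegeneracy is automatic for small right-hand sides. The two-dimensional structure also becomes explicit.

\begin{corollary}\label{cor:heat}
Let $\cL=\partial_t-\Delta$, let $E$ be any closed subset of $\{x_n=0\}$, and let $q>n+2$. There are $\alpha,\epsilon_0>0$, depending only on $n$ and $q$, such that the following holds. Let $u,v$ be solutions in $\Psi_1$ that vanish on $E$, with right-hand sides $f,f_0$. Assume that $v$ is even and that
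$$
|u|\le1,\quad0\le v\le1,\quad v(\uA_1^+)\ge m>0,\quad\|f\|\le1,\quad\|f_0\|\le\epsilon_0m .
$$
Then
$$
u=a\,v+b\,x_n\quad\text{in }\Psi_{1/4},
$$
where the functions $a,b$ have $C^\alpha(\Psi_{1/4})$ norms at most $C(n,q,m)$. If $u$ is even, then $b=0$.
\end{corollary}

\begin{proof}
Write $\Psi_r^+=\Psi_r\cap\{x_n>0\}$. Suppose that $\cL z=\tilde f$ in $\Psi_1^+$ and that $z$ vanishes continuously on $\{x_n=0\}$. Odd reflection and the interior $C^{1,\alpha}$ estimate, valid for $q>n+2$, give
\begin{equation}\label{eq:flat}
\|z/x_n\|_{C^\alpha(\Psi^+_{3/4})}\le C\big(\sup|z|+\|\tilde f\|\big).
\end{equation}
Let $z$ solve $\cL z=f_0$ in $\Psi_1^+$ with zero data on the parabolic boundary. Then $|z|\le C\epsilon_0m$, and $|z|\le C\epsilon_0mx_n$ in $\Psi^+_{3/4}$ by \eqref{eq:flat}. The function $v-z$ is caloric and nonnegative in $\Psi_1^+$, and it is at least $m/2$ at $\uA_1^+$ if $\epsilon_0$ is small. By the Harnack inequality and the Hopf lemma, $v-z\ge cmx_n$ in $\Psi_{3/4}^+$. For small $\epsilon_0$ we conclude that $v\ge cm|x_n|/2$ in $\Psi_{3/4}$.

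Now split $u$ into its even and odd parts. For the even part, apply Theorem~\ref{thm:quotient}(ii) with $\gamma=1<\beta$, rescaled to $Q_{3/4}((0,0,1/16))$. This gives $a$. The odd part vanishes on all of $\{x_n=0\}$, so \eqref{eq:flat} gives $b$.
\end{proof}

\begin{remark}
Take $E=\{x_n=0\}$, the heat operator, and $v=|x_n|$. The solution $u=x_n^+$ shows that \eqref{eq:osc} fails for general $E$ without symmetry, and that the term $bx_n$ is needed in Corollary~\ref{cor:heat}.

The condition $q>n+2$ is also sharp, as is known for ordinary domains \cite{TL}. Indeed, let $\varrho=(|x|^4+t^2)^{1/4}/10$ and $u=|x_n|\log\log(1/\varrho)$. Off $E$ we have $|\cL u|\le C/(\varrho\log(1/\varrho))\in L^{n+2}(\Psi_1)$, but $u/v$ is unbounded. In particular, $\gamma<\beta$ cannot be relaxed to $\gamma\le\beta$ in Theorem~\ref{thm:quotient}.
\end{remark}

\end{document}
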